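\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\sH}{\mathsf H}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gu}{\mathfrak u}
\newcommand{\LL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cp}{\C_i^+}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ImH}{\operatorname{Im}\bH}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ker}{\operatorname{Ker}}

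\begin{document}

\title[Spectral representations of families via iqPVMs]{Spectral representations of noncommuting families of quaternionic operators via intertwining PVMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni, Moretti and Perotti represented a single quaternionic normal operator by a projection-valued measure together with a commuting left scalar multiplication, an iqPVM. We extend their theorem to arbitrary families of closed operators, with no assumption of commutativity, boundedness or separability. A family is represented by one iqPVM if and only if the real $*$-polynomials of degree at most three in its bounded transforms are normal, and the degree is optimal. We also determine exactly when the iqPVMs of a family of normal operators can share their left scalar multiplication, which is the problem raised by composite quantum systems. Such a multiplication is unique up to a unitary commuting with the family. Finally, we show that their identity between left and spherical spectrum does not need normality, but does need a compatible multiplication: a bounded normal operator can have empty left spectrum.
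\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations: composite systems and left scalar multiplications}
Scalars act on a quaternionic Hilbert space from the right only. To form the tensor product of two such spaces, one of them needs a left scalar multiplication as well, and its observables pass to the product only if they commute with that multiplication. For this reason Ghiloni, Moretti and Perotti \cite{GMP} asked for a left scalar multiplication commuting with all the relevant spectral measures of a quantum system. Their iq Spectral Theorem supplies one for a single closed normal operator.

Two problems are left by that theorem. A system has many observables, which do not commute, and one multiplication has to serve them all. Moreover the multiplication is not unique, and it was suggested in \cite{GMP} that this freedom could have a physical meaning. Other spectral theorems, for quaternionic normal operators \cite{ACK}, for Clifford modules \cite{CK} and for spectral operators \cite{Ga2,HSX}, concern one operator at a time. The recent paper \cite{HSX} stresses again that a full left multiplication is an extra datum. Here we solve both problems for arbitrary families.

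\subsection{Main results}
Fix a quaternionic Hilbert space $\sH\neq\{0\}$, and put $\C_i=\R+\R i$ and $\Cp=\R+\R^+i$, where $\R^+=[0,\infty)$. A \emph{left scalar multiplication} is a unital real $*$-homomorphism $\LL:q\mapsto L_q$ from $\bH$ to the algebra $\gB(\sH)$ of bounded right linear operators. An \emph{iqPVM} is a pair $\cP=(P,\LL)$ formed by a projection-valued measure $P$ in $\gB(\sH)$ and a left scalar multiplication commuting with it.

Let $F_n$ be the set of $x\in\bH^n$ whose first non-real coordinate, if any, lies in $\Cp$, and whose first coordinate outside $\C_i$, if any, lies in $\C_i+\R^+j$. It meets each orbit $\{sxs^{-1}:s\in\bH\setminus\{0\}\}$ exactly once, and $F_1=\Cp$. For $\Gamma\subset\bH^n$, let $\Omega_\Gamma$ be the union of the orbits of the points of $\Gamma$.

\medskip
\noindent\textbf{Theorem A (joint iq Spectral Theorem).} \emph{Let $\{T_a\}$ be any family of closed operators with dense domain, and let $Z_a=T_a(1+T_a^*T_a)^{-1/2}$. The following conditions are equivalent.}
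\begin{itemize}
\item[(i)] \emph{There are an iqPVM $\cP$ over a measurable space and $\bH$-valued measurable functions $\varphi_a$ such that $T_a=\int\varphi_a\,d\cP$ for every $a$.}
\item[(ii)] \emph{Every noncommutative real polynomial of degree at most $3$ in the operators $Z_a,Z_a^*$ is normal.}
\end{itemize}
\emph{Degree $2$ is not sufficient. For a finite family $T_1,\dots,T_n$ satisfying these conditions, the following facts hold.}
\begin{itemize}
\item[(1)] \emph{There is an iqPVM $\cP=(P,\LL)$ over $F_n$ with $T_a=\int_{F_n}y_a\,d\cP(y)$ for every $a$.}
\item[(2)] \emph{$P$ is unique, and $\LL$ is unique up to conjugation by a unitary commuting with every $T_a$.}
\item[(3)] \emph{Let $\Gamma$ be the support of $P$ in $\bH^n$. For every $x\in\bH^n$,
\[
\inf_u\sum_a\|T_au-L_{x_a}u\|^2=\dist(x,\Gamma)^2,\qquad
\inf_u\sum_a\|T_au-ux_a\|^2=\dist(x,\Omega_\Gamma)^2,
\]
where $u$ ranges over the unit vectors of $\bigcap_aD(T_a)$.}
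\end{itemize}
\medskip

A single normal operator satisfies (ii). In this case (1) is the representation of \cite[Thms A, D]{GMP}, point (2) completes the partial uniqueness of $\LL$ proved there, and (3) is a quantitative form of the spectral identity of \cite[Thm E]{GMP}. Families whose $Z_a,Z_a^*$ all commute also satisfy (ii); their structure goes back to Viswanath \cite{Vi}. The closest noncommutative results are those of Maxwell \cite{Ma} on algebras of normal matrices and of Kulkarni \cite{Ku}, who represents a real $C^*$-algebra of normal elements by $\bH$-valued functions. Both assume that the \emph{whole} algebra consists of normal elements.

Incompatible observables have no joint measure, so we next let each operator keep its own. Let $Q$ be the spectral measure on $\Cp$ of a closed normal operator $T$. We call $\LL$ \emph{associated} with $T$ if $(Q,\LL)$ is an iqPVM and $T=\int id\,d(Q,\LL)$. With $p=Q(\Cp\setminus\R)$, the operator $J=L_ip$ is the same for all such $\LL$. We call it the \emph{phase} of $T$.

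\medskip
\noindent\textbf{Theorem B (common left scalar multiplications).} \emph{Let $\{T_a\}$ be any family of closed normal operators with dense domain, with data $Q_a,p_a,J_a$ as above. Let $\cM$ be the commutant in $\gB(\sH)$ of all the projections $Q_a(E)$. Some left scalar multiplication is associated with every $T_a$ if and only if the following three conditions hold.}
\begin{itemize}
\item[(1)] \emph{$J_aXp_b=p_aXJ_b$ for all $a,b$ and every finite product $X$ of projections $Q_c(E)$.}
\item[(2)] \emph{There is a unitary $U$ with $UT_aU^*=T_a^*$ for every $a$.}
\item[(3)] \emph{Every finite-dimensional real representation of the unital algebra $\cM$ has dimension divisible by $4$.}
\end{itemize}
\emph{None of these conditions follows from the other two. Any two such multiplications are conjugate by a unitary commuting with every $T_a$.}
\medskip

For self-adjoint operators (1) and (2) are automatic, so (3) is the only obstruction to the proposal of \cite{GMP}. It disappears after taking four copies of the system, and four may be needed. The uniqueness shows that composite systems do not depend on the choice of $\LL$ (Remark \ref{rem:tensor}). For an irreducible system the commutant is $\R$, $\C$ or $\bH$, a trichotomy used by Gantner \cite{Ga1} and by Moretti and Oppio \cite{MO}, and (3) selects the last case. In general (3) is a von Neumann algebra form of the Frobenius--Schur multiplicity rule, and the uniqueness is a form of the Skolem--Noether theorem.

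The last two results concern the \emph{left spectrum} $\sigma_\LL(T)$ of a closed operator, the set of $q\in\bH$ for which $T-L_q:D(T)\to\sH$ is not bijective. By \cite[Thm E]{GMP}, if $T$ is normal and $\LL$ is associated with it, then
\begin{equation}\label{eq:E}
\sigma_\LL(T)=\sigma_S(T)\cap\Cp,
\end{equation}
where $\sigma_S(T)$ is the spherical spectrum.

\medskip
\noindent\textbf{Theorem C (left spectrum without normality).} \emph{Let $T$ be a closed operator with dense domain and $\LL$ a left scalar multiplication. The following conditions are equivalent, and they imply \eqref{eq:E}.}
\begin{itemize}
\item[(i)] \emph{$L_iT=TL_i$, $L_jT=T^*L_j$, and $\re\ip{L_iu}{Tu}\ge0$ on $D(T)$.}
\item[(ii)] \emph{$\sigma_\LL(T)\subset\Cp$, and $\|(T-L_q)^{-1}\|\le\dist(q,\Cp)^{-1}$ for $q\notin\Cp$.}
\end{itemize}
\medskip

For normal $T$, condition (i) is the characterization of associated multiplications in \cite[Thms A(1), D]{GMP}. In general it is a quaternionic form of dissipativity and complex symmetry \cite{GP}. It holds, for instance, for $-\Delta+V$ on $L^2(\R^d;\bH)$ with $V$ bounded and $\Cp$-valued and $\LL$ pointwise.

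Wood \cite{Wo} proved that every quaternionic matrix has a left eigenvalue. This fails in infinite dimension, even for normal operators and even with spectrum in place of eigenvalues.

\medskip
\noindent\textbf{Theorem D (empty left spectrum).} \emph{Let $\sH$ be separable, and let $T\in\gB(\sH)$ be anti self-adjoint with $\sigma_S(T)\cap\Cp=\{it:a\le t\le b\}$, where $0<a<b$. Then $\sigma_\LL(T)=\emptyset$ for some left scalar multiplication $\LL$.}
\medskip

An example is left multiplication by $it$ on $L^2([1,2];\bH)$. The proof gives signs to left eigenvalues, in the spirit of the degree theory of \cite{Wo,MP}, and cancels them in pairs along an infinite tree. The cancellation is akin to the ``Ponzi schemes'' of Block and Weinberger \cite{BW}.

\subsection{Structure of the paper}
Section \ref{sec:pre} collects the known facts we use. Section \ref{sec:vN} decides when a real von Neumann algebra contains $\bH$, and in how many ways. Theorems A and B are proved in Sections \ref{sec:A} and \ref{sec:B}, with examples. Section \ref{sec:left} proves Theorems C and D.

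\section{Preliminaries}\label{sec:pre}

\subsection{iqPVMs and their integrals}
The following facts are from \cite{GMP}.

\smallskip
(F1) Left scalar multiplications are exactly the maps obtained from a Hilbert basis $N$ by setting $L_qz=zq$ for $z\in N$ \cite[Thm C]{GMP}.

(F2) For an iqPVM $\cP=(P,\LL)$, the rule $\int q\chi_E\,d\cP=L_qP(E)$ extends to a $*$-homomorphism on bounded measurable $\bH$-valued functions. For any measurable $\varphi$, the operator $\int\varphi\,d\cP$ is closed and normal, with adjoint $\int\overline\varphi\,d\cP$. With $\mu_u(E)=\|P(E)u\|^2$, its domain is $\{u:\varphi\in L^2(\mu_u)\}$, and $\|\int\varphi\,d\cP\,u\|^2=\int|\varphi|^2d\mu_u$. The usual rules for sums, products and image measures hold. Integrals of real functions do not depend on $\LL$ \cite[Sects.\ 3, 5]{GMP}. These constructions use only the $\sigma$-algebra, so they apply to any measurable space. For unitary $V$ they give
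\begin{equation}\label{eq:cov}
V\Big(\int\varphi\,d(P,\LL)\Big)V^*=\int\varphi\,d(VPV^*,V\LL V^*).
\end{equation}

(F3) The bounded transform $Z=T(1+T^*T)^{-1/2}$ determines the closed densely defined operator $T$, satisfies $1-Z^*Z=(1+T^*T)^{-1}$, and is normal if $T$ is \cite[Sect.\ 6]{GMP}. By (F2), the bounded transform of $\int\varphi\,d\cP$ is $\int\tau\circ\varphi\,d\cP$, where $\tau(q)=q(1+|q|^2)^{-1/2}$.

(F4) Every closed normal $T$ with dense domain has an associated $\LL$. The measure $Q$ and the phase $J$ are unique, the support of $Q$ is $\sigma_S(T)\cap\Cp$, and $L_jT=T^*L_j$ \cite[Thm D]{GMP}.
\smallskip

Since $id=\alpha+i\beta$ with $\alpha,\beta$ real and $\beta=0$ on $\R$, a left scalar multiplication is associated with $T$ if and only if it commutes with $Q$ and $L_ip=J$. By \eqref{eq:cov} with $V=L_j$, the operator $T^*$ has measure $Q$ and phase $-J$.

\subsection{Von Neumann algebras}
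A \emph{von Neumann algebra} is a weakly closed unital real $*$-subalgebra $\cM$ of $\gB(\sH)$. It is a real von Neumann algebra on the real Hilbert space underlying $\sH$; see \cite{Li}. It contains polar decompositions, spectral projections of self-adjoint elements, and suprema of projections. Its complexification $\cM+\sqrt{-1}\,\cM$ is a complex von Neumann algebra, with a conjugation $X\mapsto\overline X$ whose fixed points form $\cM$. We write $e\sim f$ for Murray--von Neumann equivalence. A \emph{complex structure} is an anti self-adjoint unitary. Conjugacy always means unitary conjugacy.

\section{Quaternions in real von Neumann algebras}\label{sec:vN}

\subsection{Uniqueness}

\begin{lemma}\label{lem:J}
Let $J,J'\in\cM$ be complex structures, each conjugate in $\cM$ to its negative. Then $J$ and $J'$ are conjugate in $\cM$.
\end{lemma}

\begin{proof}
In the complexification consider the projections $e=\frac12(1-\sqrt{-1}J)$ and $e'=\frac12(1-\sqrt{-1}J')$. By hypothesis $e\sim1-e$ and $e'\sim1-e'$. We claim that $e\sim e'$. We may treat the finite and the properly infinite central summands separately \cite[Chs.\ 6, 8]{KR}. In the finite one, both projections have centre-valued trace $1/2$. In the other, $e$ is properly infinite, since a central $z$ with $ze$ finite is itself finite. Hence $e=e_1+e_2$ with $e_1\sim e_2\sim e$, and $1=e+(1-e)\sim e$. Likewise $e'\sim1$, and the claim follows.

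Choose $v$ with $v^*v=e$ and $vv^*=e'$. Since $\overline e=1-e$ and $\overline{e'}=1-e'$, the element $V=v+\overline v$ is a unitary of $\cM$ with $VeV^*=e'$. Thus $VJV^*=J'$.
\end{proof}

\begin{proposition}\label{prop:uniq}
Any two left scalar multiplications with values in $\cM$ are conjugate in $\cM$.
\end{proposition}

\begin{proof}
Since $L_j$ conjugates $L_i$ to $-L_i$, Lemma \ref{lem:J} allows us to assume $L_i=L_i'=:J$. Put $K=L_j$, $K'=L_j'$ and $Y=K'K^{-1}$. The unitary $Y$ commutes with $J$, and $KYK^{-1}=Y^{-1}$. Regard $\sH$ as a complex Hilbert space by means of $J$. Then $Y=\exp(J\Theta)$ for a unique self-adjoint $\Theta$ commuting with $J$ whose spectral measure is concentrated on $(-\pi,\pi]$. Being a Borel function of $Y$, this $\Theta$ lies in $\cM$. As $K$ anticommutes with $J$, we have $\exp(JK\Theta K^{-1})=KY^{-1}K^{-1}=Y$, so $K\Theta K^{-1}=\Theta$. Therefore $V=\exp(J\Theta/2)$ commutes with $J$ and satisfies $VKV^*=V^2K=K'$.
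\end{proof}

\subsection{Existence}
The next lemma is a von Neumann algebra counterpart of the results of \cite{Ma,Ku}.

\begin{lemma}\label{lem:str}
Let $\cR$ be a von Neumann algebra whose self-adjoint part $\cZ$ is central. There are projections $z_1,z_2,z_3\in\cZ$ with sum $1$, and anticommuting anti self-adjoint $J,K\in\cR$ with $J^2=-(z_2+z_3)$ and $K^2=-z_3$, such that
\[
z_1\cR=z_1\cZ,\qquad z_2\cR=z_2(\cZ+\cZ J),\qquad z_3\cR=z_3(\cZ+\cZ J+\cZ K+\cZ JK).
\]
Thus these summands are isomorphic to $z_1\cZ$, $z_2\cZ\otimes\C$ and $z_3\cZ\otimes\bH$.
\end{lemma}

\begin{proof}
An anti self-adjoint $X\in\cR$ has polar decomposition $|X|J_X$, where $J_X$ is anti self-adjoint and its support $-J_X^2$ is central. Let $J$ be the sum of a maximal family of nonzero $J_X$ with orthogonal supports, and put $s=-J^2$ and $z_1=1-s$. By maximality $z_1\cR=z_1\cZ$.

Each $X\in s\cR$ is the sum of $\frac12(X-JXJ)$, which commutes with $J$, and $\frac12(X+JXJ)$, which anticommutes with $J$. Both classes are closed under adjoints. If $X$ is anti self-adjoint and commutes with $J$, then $XJ\in\cZ$. So the first class is $s(\cZ+\cZ J)$. A self-adjoint element of the second class is central, hence zero. So every $X$ in that class is anti self-adjoint, and $J_X$ belongs to the class too. Let $K$ be the sum of a maximal family of such $J_X\ne0$ with orthogonal supports, and put $z_3=-K^2$ and $z_2=s-z_3$. Every $X$ in the second class lies in $z_3\cR$ by maximality, and $X=-(XK)K$ with $XK$ in the first class.
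\end{proof}

\begin{proposition}\label{prop:ex}
A von Neumann algebra $\cM$ contains a left scalar multiplication if and only if all its finite-dimensional real representations have dimension divisible by $4$.
\end{proposition}

\begin{proof}
If $\cM$ contains $\bH$ unitally, each representation is a vector space over $\bH$. For the converse we adapt the usual type decomposition.

Call a projection $e\in\cM$ \emph{quaternionic} if $e\cM e$ contains $\bH$ as a unital $*$-subalgebra. Orthogonal sums of quaternionic projections are quaternionic. So is a sum of four orthogonal equivalent projections, because $\bH\subset M_4(\R)$. By Zorn's lemma it suffices to find a nonzero central quaternionic projection below any given central projection $z\ne0$.

Call a projection $p$ \emph{small} if $(p-q)\cM q=0$ for every projection $q\le p$. Then the self-adjoint part of $p\cM p$ is central in $p\cM p$. By polar decomposition, a projection that is not small dominates two orthogonal equivalent nonzero projections.

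\emph{Step I.} Suppose that $z$ dominates no nonzero small projection. Applying the last observation twice, we see that each nonzero subprojection of $z$ dominates four orthogonal equivalent nonzero projections. By Zorn's lemma, $z$ is quaternionic.

\emph{Step II.} Suppose that $0\ne p\le z$ is small. Extend $\{p\}$ to a maximal orthogonal family $\{p_\alpha\}$ of projections equivalent to $p$, and put $r=1-\sum p_\alpha$. Let $V\in\cM$ be a maximal partial isometry with $V^*V\le p$ and $VV^*\le r$. Maximality of the family gives $q:=p-V^*V\ne0$. Maximality of $V$ gives $(r-VV^*)\cM q=0$, and smallness gives $V^*\cM q\subset V^*V\cM q=0$. Hence $r\cM q=0$.

By Lemma \ref{lem:str}, some nonzero $q_0\le q$ has $q_0\cM q_0\cong\cZ\otimes\bK$, where $\bK\in\{\R,\C,\bH\}$ and $\cZ$ is a commutative algebra of self-adjoint operators. Let $c\le z$ be the central support of $q_0$. Then $cr=0$, and $cp=q_0$ by smallness. So $c=\sum cp_\alpha$, with every $cp_\alpha\sim q_0$.

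If the family is infinite, split it into four parts of equal cardinality; this shows that $c$ is quaternionic. If it has $n$ members, then $c\cM\cong M_n(\cZ\otimes\bK)$. A character of $\cZ$ gives a representation of $\cM$ on $\bK^n$, so $4$ divides $n\dim_\R\bK$. Since $\bH$ embeds unitally in $M_4(\R)$, in $M_2(\C)$ and in $\bH$, it embeds unitally in $M_n(\bK)\subset c\cM$.
\end{proof}

\section{Joint spectral representation}\label{sec:A}

\subsection{Proof of Theorem A}
If (i) holds, every real polynomial in the $Z_a,Z_a^*$ is an integral by (F2) and (F3), hence is normal. Assume (ii). We proceed in five steps.

\emph{Step I.} Let $\cR$ be the von Neumann algebra generated by the $Z_a$. We show that its self-adjoint part $\cZ$ is central.

If $S$ is a self-adjoint and $X$ an anti self-adjoint polynomial, both of degree at most $3$, then $S+X$ is normal, so $SX=XS$. Write $Z_a=A_a+K_a$ with $A_a^*=A_a$ and $K_a^*=-K_a$. Then $A_a$ commutes with $K_b$ and with $[A_a,A_b]$. By the Kleinecke--Shirokov theorem \cite{Kl}, a commutator $[A,B]$ which commutes with $A$ is quasinilpotent. As $[A_a,A_b]$ is anti self-adjoint, it vanishes. Thus every $A_a$ is central in $\cR$. The self-adjoint operators
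\[
g_{ab}=K_aK_b+K_bK_a,\qquad h_{abc}=K_aK_bK_c-K_cK_bK_a
\]
commute with every $K_d$, so they are central too. Let $\cZ_0$ be the unital real algebra generated by all the $A_a,g_{ab},h_{abc}$. The identities
\[
2K_aK_b=g_{ab}+[K_a,K_b],\qquad 2K_aK_bK_c=h_{abc}+g_{ab}K_c-g_{ac}K_b+g_{bc}K_a
\]
show that every polynomial is a $\cZ_0$-linear combination of $1$, the $K_a$ and the $[K_a,K_b]$. Its self-adjoint part therefore lies in $\cZ_0$. Taking weak limits, $\cZ$ is central.

\emph{Step II.} We construct $\LL$, commuting with $\cZ$, such that $\cR\subset\cZ+\cZ L_i+\cZ L_j+\cZ L_k$. Use the notation of Lemma \ref{lem:str}. On $z_3\sH$ put $L_i=J$ and $L_j=K$.

On $(z_1+z_2)\sH$ we use cyclic subspaces, as in \cite[Sect.\ 4]{GMP}. Call $u\ne0$ admissible if $u\in z_1\sH$, or if $u\in z_2\sH$ and $Ju=ui$. Let $\sH_u$ be the closed right linear span of $\cZ u$. It is invariant under $\cZ$ and $J$. Every nonzero subspace of $(z_1+z_2)\sH$ invariant under $\cZ$ and $J$ contains an admissible vector. Indeed, for $0\neq v\in z_2\sH$, both $v-Jvi$ and $(v+Jvi)j$ solve $Ju=ui$, and one of them is nonzero. By Zorn's lemma, $(z_1+z_2)\sH$ is an orthogonal sum of spaces $\sH_u$.

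The scalar product is real on $\cZ u$, since $\ip{Su}{S'u}=\ip{u}{SS'u}$ and $SS'$ is self-adjoint. So an orthonormal basis of the real Hilbert space $\overline{\cZ u}$ is a Hilbert basis of $\sH_u$, in which each element of $\cZ$ has a real matrix. The left scalar multiplication defined by these bases commutes with $\cZ$, and $L_i=J$ on $z_2\sH$. Lemma \ref{lem:str} gives the required inclusion.

\emph{Step III.} By the spectral theorem for commuting self-adjoint operators, $\cZ\cong C(X,\R)$ with $X$ compact, and this identification is integration against a projection-valued measure $P$ on $X$ with values in $\cZ$. By Step II, $\cP=(P,\LL)$ is an iqPVM and $Z_a=\int\psi_a\,d\cP$ with $\psi_a\in C(X,\bH)$. The operator $1-Z_a^*Z_a$ is positive and injective, so $|\psi_a|<1$ outside a $P$-null set. Put $\varphi_a=\tau^{-1}\circ\psi_a$ there, and $\varphi_a=0$ on the null set. The operators $\int\varphi_a\,d\cP$ and $T_a$ have the same bounded transform, so they coincide. This proves (i).

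\emph{Step IV.} Let the family be finite, and put $\varphi=(\varphi_1,\dots,\varphi_n)$. Conjugation by unit quaternions acts on $\ImH$ as $SO(3)$. The Gram--Schmidt process therefore yields a measurable unit quaternion valued function $s$ on $X$ such that $\varphi'=\overline s\varphi s$ takes values in $F_n$. The unitary $V=\int s\,d\cP$ commutes with $P$. By \eqref{eq:cov},
\[
\int\varphi_a'\,d(P,V\LL V^*)=V\Big(\int\overline s\varphi_as\,d\cP\Big)V^*=T_a .
\]
Taking the image of $P$ under $\varphi'$ proves (1).

Now let $(P,\LL)$ be any iqPVM as in (1). Let $\theta:F_n\to\R^m$ have as components the real parts of all products of one, two or three of the quaternions $\tau(y_a)$. These numbers determine the real parts of the $\tau(y_a)$, and the scalar and triple products of their imaginary parts. Hence they determine the orbit of $y$, and $\theta$ is injective. As $\theta$ is continuous and $F_n$ is $\sigma$-compact, every Borel subset of $F_n$ is the preimage of a Borel subset of $\R^m$. The image of $P$ under $\theta$ is the joint spectral measure of the self-adjoint parts of the operators $Z_a$, $Z_aZ_b$, $Z_aZ_bZ_c$. So $P$ is determined by the family.

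If $(P,\LL')$ also satisfies (1), Proposition \ref{prop:uniq} gives a unitary $V$ in the commutant of $P$ with $\LL'=V\LL V^*$. By \eqref{eq:cov}, $VT_aV^*=T_a$. This proves (2).

\emph{Step V.} We follow the proof of \cite[Thm B]{GMP}. If $L_qu=uq$ for all $q$, then $f\mapsto\int f\,d\cP\,u$ is a right linear isometry of $L^2(\mu_u;\bH)$ onto a subspace reducing $P$ and $\LL$. By (F1), every nonzero subspace reducing $\LL$ contains such a $u\neq0$. Hence $\sH\cong\bigoplus_\alpha L^2(\mu_\alpha;\bH)$, with $T_a$ and $L_q$ acting as left multiplication by $y_a$ and $q$. The union of the supports of the $\mu_\alpha$ is dense in $\Gamma$. For $u=(f_\alpha)$, the two sums in (3) equal
\[
\sum_\alpha\int|y-x|^2|f_\alpha(y)|^2d\mu_\alpha(y),\qquad
\sum_\alpha\int|y-f_\alpha(y)\,x\,f_\alpha(y)^{-1}|^2|f_\alpha(y)|^2d\mu_\alpha(y),
\]
where the integrands vanish if $f_\alpha(y)=0$. This gives the lower bounds. They are approached by taking for $u$ a suitable quaternion times the characteristic function of a small ball in one summand. Example \ref{ex:deg} completes the proof. \qed

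\subsection{Optimality of the degree}

\begin{example}\label{ex:deg}
On $\bH^2$ consider the four anticommuting complex structures
\[
T_1=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\quad
T_2=\begin{bmatrix}j&0\\0&-j\end{bmatrix},\quad
T_3=\begin{bmatrix}k&0\\0&-k\end{bmatrix},\quad
T_4=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Here $Z_a=T_a/\sqrt2$. A real polynomial of degree at most $2$ is a real scalar plus an anti self-adjoint operator, so it is normal. But $T_1T_2T_3=\operatorname{diag}(-1,1)$ is self-adjoint and anticommutes with $T_4$. Thus $T_1T_2T_3+T_4$ is not normal.
\end{example}

\section{Common left scalar multiplications}\label{sec:B}

\subsection{Proof of Theorem B}
\emph{Step I.} Let $\LL$ be associated with every $T_a$. It takes values in $\cM$, which gives (3). Both sides of (1) equal $L_ip_aXp_b$, and (2) holds with $U=L_j$. If $\LL'$ is another such multiplication, Proposition \ref{prop:uniq} gives a unitary $V\in\cM$ with $\LL'=V\LL V^*$. By \eqref{eq:cov}, $VT_aV^*=T_a$ for every $a$.

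\emph{Step II.} Assume (1)--(3). We first glue the phases together. Let $z$ be the projection onto the closed span of the vectors $Xp_bu$, where $u\in\sH$ and $X$ is a finite product of spectral projections, the identity included. This span is invariant under $\cM$ and under every $Q_a(E)$. So $z$ is a central projection of $\cM$. For two such products $X,Y$, condition (1) gives
\[
\ip{XJ_au}{YJ_bv}=-\ip{u}{J_aX^*Yp_bJ_bv}=-\ip{u}{p_aX^*YJ_b^2v}=\ip{Xp_au}{Yp_bv}.
\]
Hence $J(Xp_bu):=XJ_bu$ defines a right linear isometry of $z\sH$, which we extend by zero. It commutes with every $Q_a(E)$, and satisfies $J^2=-z$ and $Jp_b=J_b$. Thus $J$ is a complex structure of $z\cM$.

\emph{Step III.} By (F4) and \eqref{eq:cov}, the unitary $U$ in (2) commutes with every $Q_a$ and satisfies $UJ_aU^*=-J_a$. So $U\in\cM$, and $UJU^*=-J$ by the definition of $J$. By (3) and Proposition \ref{prop:ex}, $\cM$ contains a left scalar multiplication $\LL^0$. If $z\ne0$, apply Lemma \ref{lem:J} in $z\cM$ to $zL_i^0$ and $J$, and extend the resulting unitary by $1-z$. We obtain a unitary $V\in\cM$ with $zVL_i^0V^*=J$; for $z=0$ take $V=1$. Then $\LL=V\LL^0V^*$ commutes with every $Q_a$ and satisfies $L_ip_a=J_a$. It is therefore associated with every $T_a$. The independence of (1)--(3) is shown in Example \ref{ex:ind}. \qed

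\subsection{Examples and composite systems}

\begin{example}\label{ex:ind}
(a) On $\bH$, let $T_1,T_2$ be the left multiplications by $i$ and $j$. Their spectral measures are trivial, so $\cM=\bH$ and (3) holds. Left multiplication by $k$ gives (2). Condition (1) fails, as $J_1\ne J_2$.

(b) Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with entries in $\C_i$, acting on $\bH^2$. They are self-adjoint, so (1) and (2) hold. Their commutant is $\C_i$, so (3) fails.

(c) Take two copies of (b), and add the scalar matrix $T=i$. Then $\cM=M_2(\C_i)$, and (1) and (3) hold. Since $T=\sigma_1\sigma_2\sigma_3$, condition (2) fails.
\end{example}

Four copies of any self-adjoint family have a common associated multiplication, since their commutant contains $M_4(\R)$. The self-adjoint matrices on $\bH^2$ have commutant $\R$, so $m$ copies of this family have one only if $4$ divides $m$.

\begin{remark}\label{rem:tensor}
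Let $\mathsf K$ be a second quaternionic Hilbert space. Form $\mathsf K\otimes_\LL\sH$ with the rules $uq\otimes v=u\otimes L_qv$ and $\ip{u\otimes v}{u'\otimes v'}=\ip{v}{L_{\ip{u}{u'}}v'}$. If $\LL$ is associated with every $T_a$, the operators $S\otimes1$, for $S\in\gB(\mathsf K)$, and $1\otimes Q_a(E)$ are well defined. Let $\LL'=V\LL V^*$ be any other choice, with $V$ as in Step I. Then $1\otimes V$ is a unitary from $\mathsf K\otimes_\LL\sH$ onto $\mathsf K\otimes_{\LL'}\sH$ intertwining all these operators.
\end{remark}

\section{Spherical and left spectrum}\label{sec:left}

\subsection{Proof of Theorem C}
Let $N$ be the set of unit quaternions in $-\R^+i+\R j+\R k$. Every $q\notin\Cp$ has the form $z+d\nu$, with $z\in\Cp$, $\nu\in N$, $\re(\overline\nu z)=0$ and $d=\dist(q,\Cp)$. Put $S_\nu=L_{\overline\nu}T$.

Assume (i). Then $L_jT$ and $L_kT$ are anti self-adjoint, so $\re\ip{u}{S_\nu u}\le0$ for all $\nu\in N$ and $u\in D(T)$. The same inequality holds for $S_\nu^*=L_jTL_{\overline j\nu}$. Indeed, with $v=L_{\overline j\nu}u$,
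\[
\ip{u}{S_\nu^*u}=\ip{v}{S_{\nu'}v},\qquad \nu'=\overline j\,\overline\nu\,j\in N.
\]
Since $\re(\overline\nu q)=d$, both $L_{\overline\nu}(T-L_q)=S_\nu-L_{\overline\nu q}$ and its adjoint have real part at most $-d$. So this closed operator is bijective, with inverse of norm at most $1/d$. This is (ii).

Assume (ii). We argue as in the Lumer--Phillips theorem. For $\nu\in N$ and $t>0$ we have $\dist(t\nu,\Cp)=t$. So $S_\nu-t$ is bijective and $\|(S_\nu-t)u\|\ge t\|u\|$. Letting $t\to\infty$ gives $\re\ip{u}{S_\nu u}\le0$. For $\nu=-i$ this is the inequality in (i). Taking $\nu=\pm j$, we see that $L_jT$ is antisymmetric and $L_jT\pm1$ is onto. Thus $L_jT$ is anti self-adjoint, and the same holds for $L_kT$. This means $L_jTL_j^{-1}=T^*=L_kTL_k^{-1}$, whence $T$ commutes with $L_i$. So (i) holds.

Finally, assume both conditions, and regard $\sH$ as a complex Hilbert space by means of $L_i$. Then $T$ is complex linear, with spectrum $\sigma_\LL(T)$ and nonempty resolvent set. For $z\in\Cp$, the operator
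\[
\Delta_z(T)=T^2-2\re(z)T+|z|^2=(T-L_z)(T-L_{\overline z})
\]
is therefore closed, and it is bijective if and only if $z,\overline z\notin\sigma_\LL(T)$ \cite[VII.9]{DS}. By definition, $z\notin\sigma_S(T)$ means that $\Delta_z(T)$ has dense range and a bounded inverse, which for a closed operator is bijectivity. Since $\sigma_\LL(T)\subset\Cp$, we obtain \eqref{eq:E}. \qed

\begin{remark}
Some hypothesis on $T$ is needed for \eqref{eq:E}. Let $S$ be the unilateral shift, $\LL$ arbitrary and $|q|<1$. The operators $S-tL_q$, $0\le t\le1$, are bounded below, so like $S$ they are not onto. Hence $\sigma_\LL(S)$ contains the unit ball of $\bH$. We do not decide the weaker question whether every bounded $T$ admits an $\LL$ with $\Omega_{\sigma_\LL(T)}=\sigma_S(T)$.
\end{remark}

\subsection{Signed left eigenvalues}
Let $\gu_n$ be the real space of anti self-adjoint $n\times n$ quaternionic matrices. On $\bH^n$ we write $q$ for entrywise left multiplication by $q$. A \emph{left eigenvalue} of $G\in\gu_n$ is an $x$ such that $G-x$ is singular; it lies in $\ImH$. Call $x$ \emph{regular} if $\Ker(G-x)=v\bH$ for a unit vector $v$, and the real linear map
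\[
f:\ImH\to\ImH,\qquad f(p)=v^*pv,
\]
is invertible. The \emph{sign} of $x$ is that of $\det f$, and does not depend on $v$. Call $G$ regular if all its left eigenvalues are. A $1\times1$ matrix $(x)\in\gu_1$ is regular, and its only left eigenvalue is positive.

Two operations preserve regularity and signs. For $c\in\ImH$ and $s\in\bH\setminus\{0\}$, the matrix $c+\overline sGs$ has left eigenvalues $c+\overline sxs$. If $G$ is invertible, then $G^{-1}$ has left eigenvalues $x^{-1}$, because $G^{-1}-x^{-1}=-G^{-1}(G-x)x^{-1}$. In both cases $v$ is replaced by $tv$ for a unit quaternion $t$, so $f$ is composed with a rotation.

\begin{lemma}\label{lem:block}
There are a regular $G\in\gu_3$ and a unit $\omega\in\ImH$ such that $0$ is a negative left eigenvalue of $G$, and the other left eigenvalues are finitely many and lie within $1/20$ of $\omega$.
\end{lemma}

\begin{proof}
Near a matrix of $\gu_3$ with $r$-dimensional kernel, the matrices of the same rank form the zero set of a Schur complement with values in $\gu_r$. Its differential at that matrix is compression to the kernel. So these matrices form a submanifold $\Sigma_r$ of codimension $r(2r+1)$. The map $(G,q)\mapsto G-q$ from $\gu_3\times\ImH$ to $\gu_3$ is a submersion. By the parametric transversality theorem, for almost every $G$ the map $q\mapsto G-q$ is transverse to every $\Sigma_r$. It then misses $\Sigma_r$ for $r\ge2$, and transversality to $\Sigma_1$ says that $G$ is regular. By the implicit function theorem, a regular left eigenvalue is isolated and persists, with its sign, under small changes of $G$. In particular a regular matrix has finitely many left eigenvalues.

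For $v=(i,j,k)^t/\sqrt3$ we have $v^*pv=-p/3$ on $\ImH$. A matrix of $\gu_3$ with kernel $v\bH$ thus has $0$ as a negative regular left eigenvalue. Perturbing it, we get a regular $G_0$ with a negative left eigenvalue $x_0$. For $c\in\ImH$ close to $x_0$ and different from it, put
\[
G=|x_0-c|\big((G_0-c)^{-1}-(x_0-c)^{-1}\big),\qquad \omega=-|x_0-c|(x_0-c)^{-1}.
\]
Then $x_0$ corresponds to $0$. Any other left eigenvalue $x$ of $G_0$ corresponds to $\omega+|x_0-c|(x-c)^{-1}$, and the last term tends to $0$ as $c\to x_0$.
\end{proof}

The next lemma says that two left eigenvalues of opposite sign can be cancelled.

\begin{lemma}\label{lem:pair}
Let $f,g$ be automorphisms of $\ImH$ with $\det f>0>\det g$. There are a unit $a\in\bH$ and $c>0$ such that
\[
\left\|\begin{bmatrix}f(p)&ta\\-t\overline a&g(p)\end{bmatrix}y\right\|\ge c(|p|+|t|)\|y\|
\qquad(p\in\ImH,\ t\in\R,\ y\in\bH^2).
\]
The constant $c$ depends only on a bound for the norms of $f^{\pm1}$ and $g^{\pm1}$.
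\end{lemma}

\begin{proof}
Write $f=R_1S_1$ and $g=-R_2S_2$, with $R_1,R_2\in SO(3)$ and $S_1,S_2$ positive definite. Choose $a$ with $\overline aR_1(\cdot)a=R_2$. The matrix is invertible for $p=0$, $t\ne0$. For $p\ne0$, its Schur complement is
\[
g(p)+t^2\overline af(p)^{-1}a=-R_2\big(S_2+t^2|f(p)|^{-2}S_1\big)p\ne0 .
\]
The estimate follows by homogeneity in $(p,t)$ and compactness of the set of admissible $(R_1,R_2,S_1,S_2,a)$.
\end{proof}

\subsection{Proof of Theorem D}
In Steps I--III we construct one bounded anti self-adjoint operator with empty left spectrum.

\emph{Step I: a tree of matrices.} Take $G$ and $\omega$ from Lemma \ref{lem:block}. Let $c_0,c_1,c_2\in\ImH$ be the vertices of an equilateral triangle of side $1$, with indices read modulo $3$. Let $\mathbb B_d$ be the ball of radius $1/10$ about $c_d$. For $x\in\mathbb B_d$, choose $s$ with $\overline s\omega s=c_{d+1}-x$ and put $G_x=x+\overline sGs$. Then $9/10\le|s|^2\le11/10$. The point $x$ is a negative left eigenvalue of $G_x$, and all the others lie in $\mathbb B_{d+1}$.

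We build a rooted tree with a regular matrix $G_\nu$ at each vertex $\nu$. The root carries $(c_0)$, whose left eigenvalue is declared unmatched. Inductively, the unmatched left eigenvalues of a vertex of depth $d$ lie in $\mathbb B_d$. For each of them, say $x$, attach a child by an edge labelled $x$. The child carries $G_x$ if $x$ is positive, and $(x)$ if $x$ is negative. Its left eigenvalues other than $x$ are declared unmatched.

The tree is countable and has bounded degree. The left eigenvalues of $G_\nu$ correspond bijectively to the edges at $\nu$. The label $x_e$ of an edge $e$ is a positive left eigenvalue at one end and a negative one at the other. Let $v_e,w_e$ be corresponding unit eigenvectors, and $f_e,g_e$ the corresponding automorphisms of $\ImH$.

Each $G_\nu$ comes from $G$ or from the $1\times1$ zero matrix by a translation and a map $X\mapsto\overline sXs$ with $9/10\le|s|^2\le11/10$. So the following hold, with positive constants independent of vertices and edges.
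\begin{itemize}
\item[(a)] The norms of $G_\nu$, $f_e^{\pm1}$ and $g_e^{\pm1}$ are bounded.
\item[(b)] For $e$ at $\nu$, the matrix $G_\nu-x_e$ is bounded below by $\gamma$ on the orthogonal complement of its kernel.
\item[(c)] For each $\eta>0$, the matrix $G_\nu-q$ is bounded below by $\gamma_\eta$ whenever $q\in\ImH$ has distance at least $\eta$ from its left eigenvalues.
\item[(d)] Two distinct edges which share a vertex, or are joined by a third edge, have labels at distance at least $\delta$.
\end{itemize}
For (d), note that either the two edges descend from the same vertex, or their depths differ by $1$ or $2$ and their labels lie in different balls.

\emph{Step II: the operator.} Let $\sH_0$ be the orthogonal sum of the spaces on which the $G_\nu$ act, with entrywise left multiplication. Choose $a_e$ for $f_e,g_e$ by Lemma \ref{lem:pair}, with a common constant $c$. Put
\[
Wu=\sum_e\big(v_ea_e\ip{w_e}{u}-w_e\overline{a_e}\ip{v_e}{u}\big),\qquad
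T_0=\bigoplus_\nu G_\nu+\varepsilon W .
\]
These operators are bounded and anti self-adjoint. Fix $\eta>0$ with
\begin{equation}\label{eq:eta}
2\eta<\min(\delta,\gamma),\qquad 6\eta(1+\|W\|)\le c\gamma .
\end{equation}
We claim that $T_0-q$ is invertible for every $q\in\bH$ once $\varepsilon>0$ is small enough. If $\re q\ne0$ this is clear, because $T_0-\operatorname{Im}q$ is anti self-adjoint.

\emph{Step III: invertibility.} Let $q\in\ImH$ and put $p_e=x_e-q$. Call $e$ \emph{resonant} if $|p_e|<\eta$. By (d), distinct resonant edges have disjoint and non-adjacent ends. The vectors $v_e,w_e$ of the resonant edges are thus orthonormal. Let $\sH_1$ be their closed span, possibly zero. Define $\Lambda$ on $\sH_1$ as multiplication by $|p_e|+\varepsilon$ on $v_e$ and $w_e$. On $\sH_1\oplus\sH_1^\perp$ write
\[
T_0-q=\begin{bmatrix}A&-B^*\\B&E\end{bmatrix},\qquad B=B_0+\varepsilon B_1,\quad E=E_0+\varepsilon E_1,
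\]
where $\|B_1\|,\|E_1\|\le\|W\|$.

The operator $A$ is the direct sum, over resonant edges, of the matrices of Lemma \ref{lem:pair} with $p=p_e$ and $t=\varepsilon$. So $A$ is invertible and $\|Ay\|\ge c\|\Lambda y\|$. The vector $B_0v_e$ is the component of $p_ev_e$ orthogonal to $v_e$, and likewise for $w_e$. Hence
\[
\|B_0\|\le\eta,\qquad \|By\|\le(1+\|W\|)\|\Lambda y\| .
\]

The operator $E_0$ is a direct sum over the vertices. At an end of a resonant edge its block is bounded below by $\gamma-\eta\ge\gamma/2$, by (b). At any other vertex it is bounded below by $\gamma_\eta$, by (c). The range of $B_0$ lies in the blocks of the first kind, so $\|E_0^{-1}B_0\|\le2\eta/\gamma$. All these bounds are independent of $q$. Thus, for $\varepsilon$ small independently of $q$, the operator $E$ is invertible and $\|E^{-1}B\|\le3\eta/\gamma$. Since $E^*=-E$, the same bound holds for $B^*E^{-1}$. By \eqref{eq:eta},
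\[
\|B^*E^{-1}By\|\le\frac{3\eta}{\gamma}(1+\|W\|)\|\Lambda y\|\le\frac12\|Ay\| .
\]
So the Schur complement $A+B^*E^{-1}B$ is invertible, and the claim follows. By continuity and decay at infinity, $\|(T_0-q)^{-1}\|$ is bounded on $\bH$.

\emph{Step IV: passage to $T$.} For $\kappa>0$, the anti self-adjoint operator $T_1=i+\kappa T_0$ also has empty left spectrum. Its spectral measure has support $i\Sigma$, where $\Sigma\subset\R^+$ lies within $\kappa\|T_0\|$ of $1$. Put $m=\min\Sigma$ and $m'=\max\Sigma$, and take $\kappa$ so small that $m>0$ and $(m'/m)^2\le b/a$. Let $T_2=\bigoplus_nt_nT_1$, with $\{t_n\}$ a dense sequence in $[a/m,b/m']$, and let $\LL^2$ be the entrywise left multiplication. Then
\[
C:=\sup_{q\in\bH}\|(T_2-L^2_q)^{-1}\|<\infty .
\]
The spectral measure of $T_2$ has support $i[a,b]$, because $[a,bm/m']$ and $[am'/m,b]$ cover $[a,b]$.

Split $[a,b]$ into finitely many nondegenerate intervals of length less than $1/C$. For each interval, the spectral subspaces of $T$ and of $T_2$ are separable and infinite-dimensional. By (F1) and (F4), each of them has a Hilbert basis on which the phase of the operator acts as $u\mapsto ui$. On such a subspace the operator differs from its phase times the midpoint of the interval by at most half the length. Matching these bases gives a unitary $U$ with $\|UT_2U^*-T\|<1/C$. Put $\LL=U\LL^2U^*$. By the Neumann series, $T-L_q$ is invertible for every $q\in\bH$. \qed

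\end{document}
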